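\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\pin}{\operatorname{Pin}(2)}
\newcommand{\SWF}{\operatorname{SWF}}
\newcommand{\HS}{\widecheck{\mathit{HS}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

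\title[Two Pin(2)-equivariant Floer homologies]{A short proof of the equivalence of two Pin(2)-equivariant Seiberg-Witten Floer homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandit proved that Lin's $\pin$-monopole Floer homology of a rational homology 3-sphere agrees with the $\pin$-equivariant homology of Manolescu's Floer spectrum. We give a shorter proof. An invariant perturbation moves the reducible solution to arbitrarily high degree, so that only non-degenerate irreducible solutions have to be matched with their finite-dimensional approximations.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a rational homology 3-sphere with a spin$^c$ structure $\s$. The Seiberg-Witten equations on $\R\times Y$ lead to Floer homology in two ways. Kronheimer and Mrowka \cite{KM} perturb the equations, blow up the reducible configurations, and count trajectories. Manolescu \cite{Man03} truncates the equations to finite dimensions and takes a Conley index, obtaining a spectrum $\SWF(Y,\s)$. Lidman and Manolescu \cite{LM} proved that the $S^1$-equivariant homology of this spectrum is the group $\widecheck{\mathit{HM}}_*(Y,\s)$ of \cite{KM}.

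When $\s$ is self-conjugate, the symmetry group grows to $\pin$. Manolescu \cite{Man16} used the resulting action on $\SWF(Y,\s)$ to disprove the triangulation conjecture, and Lin \cite{Lin} built a counterpart $\HS_*(Y,\s)$ in the setting of \cite{KM}. Both theories give modules over $\cR=\F[Q,V]/(Q^3)$, where $\F=\mathbb Z/2$ and $Q,V$ have degrees $-1,-4$. Our purpose is to give a new proof of the following theorem.

\begin{theorem}[Pandit \cite{Pan}]\label{thm:main}
For every rational homology sphere $Y$ and self-conjugate spin$^c$ structure $\s$, there is an isomorphism of absolutely graded $\cR$-modules
\[
\HS_*(Y,\s)\cong\widetilde H_*^{\pin}(\SWF(Y,\s);\F).
\]
\end{theorem}

The symmetry forces the reducible critical points in the blow-up to form 2-spheres, so Lin's complex is of Morse-Bott type. The proof in \cite{Pan} extends the analysis of \cite{LM} to this setting. It constructs a Morse-Bott complex for the blown-up approximate flow, and relates it to Lin's through the moduli spaces of an interpolating flow. We instead move the spheres out of the way. There are four steps.
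\begin{enumerate}
\item Choose an invariant perturbation for which the unique reducible has a large degree $N$. Below this degree, Lin's complex reduces to an ordinary Morse complex $C$ of irreducibles.
\item Write the flow equation as a fixed point equation for bounded paths. Finite-dimensional approximation is then a small perturbation in norm, and the inverse function theorem shows that it preserves the counts defining $C$ and the actions of $Q$ and $V$.
\item Filter the Conley index by stable manifolds, to see that $C$ computes its Borel homology in low degrees.
\item Let $N$ tend to infinity.
\end{enumerate}
The approximate flow is never blown up, and it need not be a quasi-gradient or satisfy the full Morse-Smale condition. No interpolating flow is needed. We use the foundations of the two theories from \cite{KM,Lin,Man03,Man16}, but no result of \cite{LM} or \cite{Pan}.

Several of the ideas have precedents. Step (1) is modeled on Fr{\o}yshov's construction \cite{Fro} of equivariant Floer groups as limits of irreducible ones. He moves the reducible by varying the metric and a 1-form, whereas we use a $\pin$-invariant cylinder function. Matching trajectories by the inverse function theorem is the strategy of \cite{LM}, where versions of Lemma~\ref{lem:conley} and Proposition~\ref{prop:grading} also appear. The fixed point equation is the classical one of Lyapunov and Perron. Step (3) is a variant of the theorem of Floer \cite{Flo89} and Salamon \cite{Sal}, proved with an open filtration in the manner of \cite{AM}. See \cite{IRSSV} for a related comparison for gradient flows on Hilbert space.

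Section~\ref{sec:finite} carries out step (3), and \S\ref{sec:prelim} sets up the two theories. In \S\ref{sec:gradings} we compare gradings and choose the perturbation. Step (2) occupies \S\ref{sec:approx}. In \S\ref{sec:low} we describe Lin's module in low degrees, and \S\ref{sec:proof} finishes the proof.

\section{Morse homology and the Conley index}\label{sec:finite}

Throughout the paper $G=\pin$, and homology has coefficients in $\F$.

\subsection{The Morse complex}
Let $\varphi$ be a smooth equivariant flow on a finite-dimensional representation of $G$. Let $S$ be a $G$-invariant isolated invariant set, with equivariant Conley index $I$ \cite{Flo87,Pru}. Call a $G$-orbit \emph{hyperbolic} if it is either a single hyperbolic stationary point, or a free orbit that gives a hyperbolic stationary point of the quotient flow. Its \emph{index} is the dimension of its unstable manifold, taken in the quotient in the second case. Fix an integer $m$, and assume:
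\begin{itemize}
\item[(M1)] $S$ consists of finitely many hyperbolic orbits, and of trajectories running from one of these to another of strictly smaller index. The orbits of index less than $m$ are free.
\end{itemize}
For orbits $x,y$ of index less than $m$, let $M(x,y)\subset S/G$ be the set of points on trajectories from $x$ to $y$. Assume also:
\begin{itemize}
\item[(M2)] If $\ind x-\ind y=1$, then $M(x,y)$ consists of finitely many trajectories, along which $W^u(x)$ and $W^s(y)$ are transverse.
\end{itemize}
For $i<m$, let $C_i$ be spanned by the orbits of index $i$. Define $\partial\colon C_i\to C_{i-1}$ by counting the trajectories in (M2).

Let $E$ be a representation of dimension $r$, with mod 2 Euler class $e(E)\in H^r(BG)$. We consider smooth equivariant $E$-valued maps $\zeta$ with the following property.
\begin{itemize}
\item[(M3)] $\zeta$ has no zeros on the orbits of index less than $m$, nor on $M(x,y)$ if $\ind x-\ind y<r$. If $\ind x-\ind y=r$, it has finitely many zeros on $M(x,y)$. At each of them, $W^u(x)$ and $W^s(y)$ are transverse, and $\zeta$ is transverse to zero on their intersection.
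\end{itemize}
Counting these zeros defines $\zeta_\#\colon C_i\to C_{i-r}$.

\begin{prop}\label{prop:finite}
For $i\le m-2$ there are isomorphisms $\widetilde H^G_i(I)\cong H_i(C,\partial)$. For every $\zeta$ satisfying (M3), they identify cap product with $e(E)$ with the map induced by $\zeta_\#$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:finite}}
\emph{Passing to a manifold.} Write $I=L_1/L_0$ for an invariant index pair. Let $A^+$ be the compact set of points whose forward trajectories stay in $L_1\setminus L_0$. The semiflow on $I$ carries each compact subset of $I\setminus A^+$ to the base point in finite time, so $\widetilde H^G_*(I)=H^G_*(I,I\setminus A^+)$.

Let $O$ be the interior of $L_1\setminus L_0$, and put $A=A^+\cap O$. A trajectory starting in $O$ stays there as long as it stays in $L_1\setminus L_0$, and $\varphi_T(A^+)\subset O$ for large $T$. Thus near $A^+$, the map $\varphi_T$ is a homotopy inverse to the inclusion of $O$. By excision,
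\[
\widetilde H^G_*(I)\cong H^G_*(O,O\setminus A),
\]
compatibly with cap products. Rescale the vector field by a positive invariant function so that its flow on $O$ is complete. From now on, stable and unstable manifolds are taken in $O$.

\emph{The filtration.} By (M1), $A$ is the union of the stable manifolds. We use the usual convergence to broken trajectories (the argument is recalled in Lemma~\ref{lem:broken}):
\begin{itemize}
\item[$(*)$] If $p_n\to p$ in $A$, then a subsequence of the forward trajectories of the $p_n$ converges to that of $p$, followed by a possibly empty chain of trajectories in $S$.
\end{itemize}
The index drops along each link of the chain. If the chain is empty, the $p_n$ reach a local stable manifold in bounded time. It follows that
\[
O_i=O\setminus\bigcup_{\ind x>i}W^s(x)
\]
is open, and that the $W^s(x)$ with $\ind x=i$ are disjoint closed submanifolds of $O_i$ of codimension $i$. Note that $O_{-1}=O\setminus A$. The Thom isomorphism gives
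\[
H^G_j(O_i,O_{i-1})\cong\bigoplus_{\ind x=i}H^G_{j-i}(x).
\]
This vanishes for $j<i$, so in degrees at most $m-2$ we may replace $O$ by $O_{m-1}$. The set $A\cap O_{m-1}$ consists of free orbits. We may therefore excise the non-free points and divide by $G$. Keep the notation $O,O_i$ for the resulting manifolds.

Now $H_*(O_i,O_{i-1})$ is $C_i$, concentrated in degree $i$, so the filtration is cellular and its complex computes $H_*(O,O_{-1})$. A basis is given by small discs $D_x\subset W^u(x)$ with boundary transverse to the flow. The dual basis is given by intersection with the stable manifolds. The sphere $\partial D_x$ meets each trajectory leaving $x$ once. By (M2), the cellular differential is $\partial$.

\emph{Cap products.} Let $z=\sum x$ be a cycle in $C_i$. Its homology class $h$ is represented by a singular chain $\sigma=\sum D_x+\sigma'$, with $\sigma'$ in $O_{i-1}$ and $\partial\sigma$ in $O_{-1}$. Let $b$ be a cocycle on $C_{i-r}$. It defines a class $\beta\in H^{i-r}(O,O_{i-r-1})$ whose restriction to $O_{i-r}$ is the sum of the Thom classes of the $W^s(y)$ with $b(y)=1$. Pulling back the Thom class of $E$ by $\zeta$, we see that $e(E)\cup\beta$ is supported on the closed set
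\[
\Sigma=\zeta^{-1}(0)\setminus O_{i-r-1}.
\]

For large $T$, the chain $\varphi_T\sigma'$ misses $\Sigma$. Otherwise $(*)$ would give a zero of $\zeta$ at a stationary point, or on some $M(x',y)$ with $\ind x'\le i-1$ and $\ind y\ge i-r$, contrary to (M3). Also for large $T$, the disc $\varphi_TD_x$ meets $\Sigma$ exactly in the transverse zeros counted by $\zeta_\#x$. Since $\varphi_T\sigma$ still represents $h$, we obtain
\[
\langle e(E)\cup\beta,h\rangle=b(\zeta_\#z).
\]
This holds for all cocycles $b$, so $\zeta_\#z$ is a cycle representing $e(E)\cap h$. \qed

\section{Seiberg-Witten preliminaries}\label{sec:prelim}

Fix a spin structure inducing $\s$, with spinor bundle $\mathbb S$ and Dirac operator $D$. Both sides of Theorem~\ref{thm:main} are independent of the metric, so by \cite{Mai} we may assume that $\ker D=0$.

\subsection{The Coulomb slice}
Inside the configuration space $\mathcal C=\Omega^1(Y;i\R)\oplus\Gamma(\mathbb S)$ lies the Coulomb slice $W=\ker d^*\oplus\Gamma(\mathbb S)$. The operator $l=(*d,D)$ on $W$ is self-adjoint and invertible. Let $W_s$ be the completion of $W$ in the norm $\||l|^sx\|_{L^2}$. Fix an integer $k\ge5$, and put $H=W_k$.

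The group $G$ acts on $H$, freely on the irreducible points $x=(a,\phi)$ with $\phi\ne0$. Its only fixed point is the origin $\theta$. We write $ix=(0,i\phi)$. The Coulomb projection
\[
\Pi(a,\phi)=(a-d\xi,e^\xi\phi),\qquad \xi=(d^*d)^{-1}d^*a,
\]
where $\xi$ has mean zero, identifies $\mathcal C$ modulo gauge with $W/S^1$.

A cylinder function is the composite of $\Pi$ with a compactly supported smooth function of finitely many $L^2$ pairings with elements of $W$. Perturbations are taken from a Banach space $\mathcal P$ of sums $f=\sum t_jf_j$ with $\sum C_j|t_j|<\infty$. Here $\{f_j\}$ is a countable dense family of $G$-invariant cylinder functions, and the $C_j$ are any sufficiently large weights; see \cite[\S11.6]{KM} and \cite[\S5.2]{Lin}.

Let $\cL$ be the Chern-Simons-Dirac functional plus $f$, and let $\nabla\cL$ be the $L^2$ gradient of $\cL|_W$. Projecting $\grad\cL$ to $W$ gives the equivariant vector field
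\[
v=d\Pi(\grad\cL)=P_x\nabla\cL=l+c,\qquad P_x=d\Pi_x\,d\Pi_x^*\ge1.
\]
Solutions of $\dot\gamma+v(\gamma)=0$ modulo $S^1$ correspond to solutions of the perturbed Seiberg-Witten equations on $\R\times Y$ modulo gauge, and $\cL$ decreases strictly along the non-constant ones. We need one property of $c$:
\begin{itemize}
\item[(B)] For $s=k,k+\frac12,k+1,\dots$, the map $c\colon W_s\to W_s$ is smooth. It and each of its derivatives are bounded on bounded sets.
\end{itemize}
We have $d\Pi_{(a,\phi)}(b,\psi)=(b-d\xi,\psi+\xi\phi)$ with $\xi=(d^*d)^{-1}d^*b$. So (B) follows from Sobolev multiplication for the unperturbed field and for each $f_j$. It involves only countably many seminorms. After increasing the $C_j$, it therefore holds for all $f\in\mathcal P$, with $c$ depending continuously on $f$.

\subsection{Eigenvalue cutoffs}
Let $p^\lambda$ be the orthogonal projection onto the span $W^\lambda$ of the eigenvectors of $l$ with eigenvalues in $(-\lambda,\lambda)$, and let $p^\infty=1$. Put $v_\lambda=l+p^\lambda c$.

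Let $C_b$ be the Banach space of bounded continuous paths $\R\to H$. With $\pi^\pm$ the positive and negative spectral projections of $l$, the inverse of $\partial_t+l$ on $C_b$ is
\[
(Kw)(t)=\int_{-\infty}^te^{-(t-\tau)l}\pi^+w(\tau)\,d\tau-\int_t^\infty e^{-(t-\tau)l}\pi^-w(\tau)\,d\tau .
\]
The bounded trajectories of $v_\lambda$ are thus the solutions in $C_b$ of
\begin{equation}\label{eq:fixed}
\gamma+Kp^\lambda c(\gamma)=0 .
\end{equation}
For finite $\lambda$ they lie in $W^\lambda$. The estimate behind the comparison is
\begin{equation}\label{eq:K}
\|K-Kp^\lambda\|\le2\int_0^\infty e^{-\lambda t}\,dt=2/\lambda .
\end{equation}

The norm of $|l|^{1/2}e^{-t|l|}$ is integrable over $t>0$, so $K$ takes bounded paths in $W_s$ to bounded paths in $W_{s+1/2}$. By (B) and \eqref{eq:fixed}, trajectories in a fixed ball of $H$ are bounded in every $W_s$, together with their time derivatives, uniformly in $\lambda$. The Arzel\`a-Ascoli theorem gives:
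\begin{itemize}
\item[(C)] If $\lambda_n\to\infty$, any sequence of trajectories of $v_{\lambda_n}$ in a fixed ball has a subsequence converging locally uniformly to a trajectory of $v$.
\end{itemize}
Here and below $\lambda_n=\infty$ is allowed. In (C) the perturbation may also vary in a convergent sequence.

Let $X$ be a spin 4-manifold with $b_1(X)=0$ and a cylindrical end modeled on $Y$. Put
\[
n_Y=\ind_\C D_X+\sigma(X)/8,\qquad \nu_\lambda=\dim\pi^-W^\lambda+2n_Y .
\]

\begin{lemma}\label{lem:conley}
For each $f\in\mathcal P$ there is a ball $B(R)\subset H$ containing all bounded trajectories of $v$, such that $B(2R)\cap W^\lambda$ is an isolating neighborhood for $v_\lambda$ when $\lambda$ is large. The Conley index $I^\lambda$ satisfies
\[
\widetilde H^G_*(\SWF(Y,\s))\cong\widetilde H^G_{*+\nu_\lambda}(I^\lambda)
\]
as $\cR$-modules.
\end{lemma}

\begin{proof}
For $f=0$ this is the definition of the left side \cite{Man03,Man16}. For general $f$ we use the compactness theorem \cite[\S\S10.7, 11.6]{KM}. It says that solutions on a finite cylinder, for a convergent sequence of perturbations and with bounded drop in $\cL$, subconverge smoothly in the interior after gauge transformations.

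Apply this to the perturbations $tf$, $t\in[0,1]$. It first bounds $\cL$ on all stationary points. A bounded trajectory accumulates on stationary points at both ends, so the drop in $\cL$ along it is uniformly bounded. A second application puts all bounded trajectories in one ball $B(R)$. By (C), the ball $B(2R)$ is isolating for all $t$ once $\lambda$ is large. Continuation of the equivariant Conley index proves the lemma.
\end{proof}

\subsection{Lin's complex}\label{sec:lin}
We use the following facts from \cite[Chapters 3--5]{Lin}. The transversality argument of \cite[\S5.2]{Lin} gives a dense set of \emph{regular} perturbations in $\mathcal P$. Each of them defines a complex computing the graded $\cR$-module $\HS_*(Y,\s)$. For a regular perturbation, the irreducible stationary points are non-degenerate and finite in number modulo gauge. They are permuted freely by the involution $\jmath$ induced by $j\in G$.

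We consider only regular perturbations for which $\theta$ is the only reducible stationary point. It is then non-degenerate, and it gives critical 2-spheres $\fC_j$, $j\in\mathbb Z$, in the blow-up, one for each eigenvalue of the perturbed Dirac operator. These are boundary-stable for $j\ge0$ and boundary-unstable for $j<0$. Write $\gr$ for the absolute degree of a point of a critical manifold, and set
\[
N=\gr\theta:=\gr\fC_0 .
\]
Then $\gr\fC_j=N+4j$ for $j\ge0$, and $\gr\fC_j=N+4j+1$ for $j<0$. The irreducible trajectories from a critical manifold $\fC$ to another one $\fC'$ form a transversely cut out manifold of dimension
\begin{equation}\label{eq:dim}
\gr\fC+\dim\fC-\gr\fC'.
\end{equation}
If the trajectory starts or ends at a sphere, then $\fC$ is boundary-unstable or $\fC'$ is boundary-stable, respectively.

Lin's complex is the sum, over irreducible critical points and boundary-stable spheres, of complexes of geometric chains computing their homology, shifted by $\gr$. Its differential is the boundary plus fiber products with compactified moduli spaces. The homology of the $\jmath$-invariant subcomplex is $\HS_*(Y,\s)$.

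\begin{lemma}\label{lem:drop}
In $H/G$, every non-constant bounded trajectory of $v$ runs from a stationary orbit $x$ to a stationary orbit $y$ with $\gr x>\gr y$.
\end{lemma}

\begin{proof}
The trajectory is precompact, $\cL$ decreases along it, and there are finitely many stationary orbits. So it has two distinct limits. At most one of them is $\theta$, so the trajectory is irreducible and lifts to the blow-up.

The lift also converges at both ends. Indeed, the logarithmic derivative of $\|\phi\|_{L^2}$ is non-decreasing up to an integrable error, and so is bounded because $\phi$ is. Under this bound, convergence to critical points is given by \cite[\S\S10.9, 16.3]{KM} and \cite[Chapter 3]{Lin}. The dimension \eqref{eq:dim} is therefore at least 1. This gives the claim, including when $x$ or $y$ is $\theta$.
\end{proof}

For stationary orbits $x,y$ of degree less than $N$, let $M(x,y)$ be the space of parametrized trajectories from $x$ to $y$, modulo $G$. Define $(C,\partial)$ as in \S\ref{sec:finite}, using these orbits and the grading $\gr$.

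Let $E$ be the sign representation $\tilde\R$ of $G/S^1$, or the standard representation $\HH$. Then $r=1$ or $4$, and $e(E)=Q$ or $V$. In each case, choose a smooth equivariant map $\zeta\colon H\to E$ that is nonzero on the irreducible stationary orbits and makes $\gamma\mapsto\zeta(\gamma(0))$ transverse to zero on every $M(x,y)$. Sard's theorem allows this, since $G$ acts freely on irreducibles. Counting zeros defines $\zeta_\#\colon C_i\to C_{i-r}$. The finiteness of the counts is part of Proposition~\ref{prop:compare}.

\section{Gradings}\label{sec:gradings}

\subsection{Relative indices}
Call $A=l+B$ \emph{hyperbolic} if $B$ is bounded on $H$ and $A$ has no eigenvalue in $i\R$.

\begin{lemma}\label{lem:linear}
Let $A=l+B$ be hyperbolic.
\begin{enumerate}
\item The operator $1+KB$ is invertible on $C_b$.
\item Suppose $B_\lambda\to B$ in norm. For large $\lambda$, the operator $l+p^\lambda B_\lambda$ on $W^\lambda$ is hyperbolic, with $\dim\pi^-W^\lambda+\ind A$ eigenvalues of negative real part. Here $\ind A$ is an integer depending only on $A$. It is locally constant, and for self-adjoint $A$ it is the spectral flow from $A$ to $l$.
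\item Let $B(t)$ be a norm-continuous path with limits $B_\pm$ at $\pm\infty$, where $A_\pm=l+B_\pm$ are hyperbolic. Then $1+KB(\cdot)$ is Fredholm on $C_b$, of index $\ind A_--\ind A_+$. Elements of its kernel decay exponentially.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A$ has compact resolvent. In a strip about $i\R$, the difference $(z+A)^{-1}-(z+l)^{-1}$ is holomorphic and $O(|z|^{-2})$. By Fourier inversion, $\partial_t+A$ has an exponentially decaying Green's function. This proves (1), also for spaces with small exponential weights.

If $B(t)$ has compact support, then $KB(\cdot)$ is compact by \eqref{eq:K} and Arzel\`a-Ascoli. Patching the inverses from (1) at the two ends therefore gives the Fredholm property in (3). The weighted inverses give the decay.

By \eqref{eq:K}, the operators $1+Kp^\lambda B(\cdot)$ converge in norm to $1+KB(\cdot)$. Each preserves the paths in $W^\lambda$ and induces the identity on the quotient. Its invertibility and its index are thus those of the ordinary differential operator $\partial_t+l+p^\lambda B(t)$ on $W^\lambda$. For constant $B$, invertibility means hyperbolicity. In general, the index is the number of eigenvalues of negative real part at $-\infty$ minus the number at $+\infty$. Taking a path from $B$ to $0$ defines $\ind A$, and (2) and (3) follow. The statement about spectral flow holds because $l+p^\lambda Bp^\lambda\to A$ in norm as maps $W_1\to W_0$.
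\end{proof}

\subsection{Fixing the circle action}\label{sec:circle}
Consider an irreducible stationary point, or a trajectory between two such points together with its limits. Modulo $S^1$ this set is compact and at most one-dimensional. By Sard's theorem, some complex-linear functional $\alpha$ of the spinor, factoring through some $p^{\lambda_0}$, has no zero on it. On the open set where $\alpha\notin(-\infty,0]$, put
\[
u(x)=\arg\alpha(x)-\operatorname{Im}\frac{\alpha(v(x))}{\alpha(x)},\qquad c'(x)=c(x)+u(x)\,ix,\qquad v'_\lambda=l+p^\lambda c',
\]
and write $v'=v'_\infty$. The map $c'$ is smooth on each $W_s$, because $\alpha\circ l$ is bounded.

Let $\lambda_0\le\lambda\le\infty$. On $W^\lambda$, or on $H$ if $\lambda=\infty$, the fields $v'_\lambda$ and $v_\lambda$ differ by a multiple of $ix$. Along trajectories of $v'_\lambda$ we have $\frac d{dt}\arg\alpha=-\arg\alpha$. So $v'_\lambda$ is the product of the quotient of $v_\lambda$ by $S^1$ with a one-dimensional contraction. Its bounded trajectories are the lifts of trajectories in the quotient to the slice $\{\alpha>0\}$. Hyperbolicity, indices and transversality in the quotient can all be read off from $v'_\lambda$. Near $\theta$ we simply set $v'_\lambda=v_\lambda$.

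\subsection{Absolute gradings}
\begin{prop}\label{prop:grading}
Let $x$ be $\theta$, or an irreducible stationary point with $\alpha(x)>0$. Then $Dv'(x)$ is hyperbolic, and $\gr x=\ind Dv'(x)-2n_Y$.
\end{prop}

\begin{proof}
Let $h$ be the Hessian of $\cL|_W$ at $x$, so that $Dv(x)=P_xh$. First let $x=(a,\phi)$ be irreducible. By non-degeneracy, $\ker h=\R\,ix$. Each operator $((1-s)P_x+s)h$, $s\in[0,1]$, is self-adjoint for some inner product, so it has real spectrum with $0$ as a simple eigenvalue. Passing from $Dv(x)$ to $Dv'(x)$ adds $du(\cdot)\,ix$, which replaces this eigenvalue by $du(ix)=1$. Hence $Dv'(x)$ is hyperbolic, and for small $\e>0$,
\[
\ind Dv'(x)=\ind(Dv(x)+\e)=\ind(h+\e).
\]

The definition of the absolute grading \cite[\S28.3]{KM} can be written
\begin{equation}\label{eq:gr}
\gr x=-\delta(x)-\sigma(X)/4-b^+(X)-1,
\end{equation}
where $\delta(x)$ is the index of the linearized, gauge-fixed equations on $X$ with limit $x$. On the end of $X$ this operator is asymptotic to $\partial_t+\hat h_1$, where
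\[
\hat h_s=\begin{pmatrix}\Hess_x\cL&\dd_s\\ \dd_s^*&0\end{pmatrix}\quad\text{on }\mathcal C\oplus\Omega^0(Y;i\R),\qquad \dd_s\xi=(-d\xi,s\xi\phi).
\]
For $s>0$ this is invertible, since $\ker\Hess_x\cL=\im\dd_1$ and $\langle\dd_s\xi,\dd_1\xi\rangle>0$ for $\xi\ne0$. The kernel of $\hat h_0$ is spanned by $ix$ and the constant functions. On this kernel, $\frac d{ds}\hat h_s$ has signature $(1,1)$. So there is no spectral flow from $\hat h_1$ to $\hat h_0+\e\pi_W-\e\pi_0$, where $\pi_W$ and $\pi_0$ project onto $W$ and onto the constants.

Now write $\mathcal C=W\oplus\im d$, and scale to zero the blocks of $\Hess_x\cL$ that involve $\im d$. The operator stays invertible. Indeed, for an element of its kernel, the $\Omega^0$ row forces the $\im d$ and constant components to vanish. The $W$ row then kills the $W$ component, and the remaining row kills the rest. We arrive at $(h+\e)\oplus J$, where
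\[
J=\begin{pmatrix}0&-d\\-d^*&-\e\pi_0\end{pmatrix}\quad\text{on }\im d\oplus\Omega^0(Y;i\R).
\]
On the other hand, $l\oplus J$ is the asymptotic operator for $(d^*+d^+)\oplus D_X$ on decaying forms and spinors, which has index $2\ind_\C D_X-b^+(X)-1$. Therefore
\[
\delta(x)=2\ind_\C D_X-b^+(X)-1-\ind(h+\e).
\]
Substituting in \eqref{eq:gr} gives the formula.

For $x=\theta$, the operator $Dv(\theta)=h$ is invertible. The degree of $\fC_0$ is given by \eqref{eq:gr}, with $\delta$ the formal dimension of the moduli space on $X$ with limit in $\fC_0$. Since $\fC_0$ corresponds to the first positive eigenvalue, this is the index of the perturbed operator $(d^*+d^+)\oplus D_X$ on decaying forms and spinors. Its asymptotic operator is $h\oplus J$, so the same calculation applies.
\end{proof}

\subsection{Raising the reducible}
\begin{prop}\label{prop:raise}
There are regular perturbations with $\theta$ as the only reducible stationary point and with $N$ arbitrarily large.
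\end{prop}

\begin{proof}
Take $\mu>0$ outside the spectrum of $D$, and let $\pi$ be the projection onto the eigenspinors with eigenvalues in $(0,\mu)$. Let $\chi$ be a compactly supported smooth function with $\chi(s)=s$ near $0$. The formula
\[
f(a,\phi)=-\tfrac\mu2\,\chi\big(\|\pi\phi\|_{L^2}^2\big)
\]
on $W$ defines a $G$-invariant cylinder function, which we include among the $f_j$. Its gradient vanishes on reducibles, so $\theta$ is the only reducible stationary point. Moreover $Dv(\theta)=l-\mu\pi$ is hyperbolic, with relative index $\operatorname{rank}_\R\pi$.

These properties persist for nearby perturbations. Indeed, $\theta$ stays stationary by symmetry, and compactness and the inverse function theorem exclude other reducible stationary points. Choose a nearby regular perturbation. By Proposition~\ref{prop:grading} it has $N=\operatorname{rank}_\R\pi-2n_Y$, which tends to infinity with $\mu$.
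\end{proof}

\section{Stationary points and trajectories}\label{sec:approx}

Fix a perturbation as in \S\ref{sec:lin}. Irreducible trajectories are lifted to a slice $\{\alpha>0\}$ as in \S\ref{sec:circle}.

\subsection{Persistence}
\begin{lemma}\label{lem:onto}
For $\gamma\in M(x,y)$, the operator $T_\gamma=1+K\,Dc'(\gamma)$ is surjective on $C_b$. Its kernel is the tangent space to $M(x,y)$ at $\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear} and Proposition~\ref{prop:grading}, $T_\gamma$ has index $\gr x-\gr y=\dim M(x,y)$. It therefore suffices to inject its kernel into the tangent space.

The difference $v'(z)-\grad\cL(z)$ is the infinitesimal action of a function $\xi(z)\in\Omega^0(Y;i\R)$ that depends smoothly on $z$. A path $z(t)$ is a trajectory of $v'$ exactly when $z(t)+\xi(z(t))\,dt$ solves the Seiberg-Witten equations. An element $w\in\ker T_\gamma$ is tangent to the slice. By Lemma~\ref{lem:linear} and the bootstrapping used for (C), it is smooth and decays exponentially with all derivatives. So $w+D\xi(w)\,dt$ is a decaying solution of the linearized Seiberg-Witten equations. The slice is transverse to the gauge orbits, so this solution is an infinitesimal gauge transformation only if $w=0$.
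\end{proof}

\begin{lemma}\label{lem:ift}
Let $\gamma$ be a constant trajectory or an element of some $M(x,y)$. Let $\eta$ be a smooth map from a neighborhood of $\gamma(0)$ to $\R^q$, such that $\eta(\gamma(0))=0$ and $w\mapsto d\eta(w(0))$ is an isomorphism $\ker T_\gamma\to\R^q$. There is $\e>0$ such that, for all large $\lambda\le\infty$, exactly one trajectory $\gamma_\lambda$ of $v'_\lambda$ is uniformly within $\e$ of $\gamma$ and has $\eta(\gamma_\lambda(0))=0$. The linearization of these equations at $\gamma_\lambda$ is invertible, and $\gamma_\lambda\to\gamma$ uniformly.
\end{lemma}

\begin{proof}
Near $\gamma$ in $C_b$, consider the maps
\[
\Phi_\lambda(z)=\big(z+Kp^\lambda c'(z),\ \eta(z(0))\big)\in C_b\oplus\R^q .
\]
The image of $\gamma$ is precompact, so $c'$ and its first two derivatives are bounded in a uniform neighborhood of it. By \eqref{eq:K}, $\Phi_\lambda\to\Phi_\infty$ in $C^1$. The derivative $D\Phi_\infty(\gamma)$ is invertible by Lemma~\ref{lem:linear}(1) or Lemma~\ref{lem:onto}. Apply the inverse function theorem.
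\end{proof}

Take $\gamma$ constant at a stationary point $x$, with $q=0$. Then $\gamma_\lambda$ is constant by uniqueness, and it gives a hyperbolic orbit $x_\lambda$ of $v_\lambda$. Lemma~\ref{lem:linear}(2) and Proposition~\ref{prop:grading} show that
\begin{equation}\label{eq:index}
\ind x_\lambda=\gr x+\nu_\lambda .
\end{equation}
Uniqueness also gives disjoint closed neighborhoods $U_x\subset H/G$ of the stationary orbits such that, for large $\lambda\le\infty$, the only trajectory of $v_\lambda$ staying in $U_x$ is $x_\lambda$.

\subsection{Convergence}
\begin{lemma}\label{lem:broken}
Let $\lambda_n\to\infty$, and let $\gamma_n$ be a trajectory of $v_{\lambda_n}$ in $B(2R)$. After passing to a subsequence, there are stationary orbits $x_0,\dots,x_q$ with $q\ge0$, non-constant trajectories $\gamma^j$ of $v$ from $x_{j-1}$ to $x_j$, and times $t_n^1<\dots<t_n^q$ with diverging gaps, such that in $H/G$:
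\begin{enumerate}
\item $\gamma_n(t_n^j+\cdot)\to\gamma^j$ locally uniformly;
\item $\gamma_n(s_n)\to x_j$ whenever $s_n-t_n^j\to\infty$ and $t_n^{j+1}-s_n\to\infty$.
\end{enumerate}
Here $t_n^0=-\infty$ and $t_n^{q+1}=\infty$. In particular, the convergence is uniform on $\R$ if $q\le1$.
\end{lemma}

\begin{proof}
Use (C) to extract a first limit, which may be constant. Suppose that translates $\gamma_n(t_n+\cdot)$ converge to a trajectory ending at $y$, so that they enter $U_y$. If they stay there, stop. Otherwise let $t_n'$ be the time at which they leave it; then $t_n'-t_n\to\infty$. A limit of $\gamma_n(t_n'+\cdot)$ lies in $U_y$ for $t\le0$ and on its boundary at $t=0$. It is therefore non-constant and starts at $y$.

Repeat this step. The degree drops each time by Lemma~\ref{lem:drop}, so the process stops. Do the same in backward time, and discard the first limit if it is constant. This gives (1). In the situation of (2), any limit of $\gamma_n(s_n+\cdot)$ stays in $U_{x_j}$, and so equals $x_j$.
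\end{proof}

\begin{prop}\label{prop:compare}
The counts defining $\partial$ and $\zeta_\#$ in \S\ref{sec:lin} are finite. For large $\lambda$, the maximal invariant set of $v_\lambda$ in $B(2R)\cap W^\lambda$ satisfies (M1)--(M3) with $m=N+\nu_\lambda$. The correspondence $x\mapsto x_\lambda$ identifies $(C,\partial,\zeta_\#)$ with the Morse complex of this set and its operator $\zeta_\#$, with degrees shifted by $\nu_\lambda$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:broken} to an arbitrary sequence $\gamma_n$. If $q=0$, then for large $n$ the trajectory $\gamma_n$ lies in $U_{x_0}$ and so equals $(x_0)_{\lambda_n}$. If $q>0$, its two limit sets are invariant subsets of $U_{x_0}$ and $U_{x_q}$. It then runs from $(x_0)_{\lambda_n}$ to $(x_q)_{\lambda_n}$, and $\gr x_0>\gr x_q$. Together with \eqref{eq:index}, this proves (M1) for large $\lambda$.

Now suppose that $\gamma_n$ runs from $x_{\lambda_n}$ to $y_{\lambda_n}$, where $\gr x<N$. If $\gr x-\gr y=1$, then $q=1$. So translates of $\gamma_n$ converge uniformly to some $\gamma\in M(x,y)$. Choose a real-valued $\eta$ vanishing at $\gamma(0)$, with $d\eta(\dot\gamma(0))\ne0$. After a further small translation we have $\eta(\gamma_n(0))=0$. Thus $\gamma_n$ is the trajectory $\gamma_{\lambda_n}$ of Lemma~\ref{lem:ift} for large $n$.

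Suppose instead that $\gr x-\gr y\le r$ and $\zeta(\gamma_n(0))=0$. Then $\gamma_n(0)$ converges to a zero of $\zeta$ on the broken trajectory. By the choice of $\zeta$, this zero lies on a piece $\gamma^j$ along which the degree drops by at least $r$. Hence $\gr x-\gr y=r$, $q=1$, and $t_n^1$ is bounded. So a subsequence of $\gamma_n$ converges uniformly to some $\gamma\in M(x,y)$ with $\zeta(\gamma(0))=0$. Again $\gamma_n=\gamma_{\lambda_n}$ for large $n$, now with $\eta=\zeta$.

Taking $\lambda_n=\infty$ shows that the sets counted for $v$ are finite. For large finite $\lambda$, we have shown that every trajectory counted for $v_\lambda$ is some $\gamma_\lambda$. Conversely, each $\gamma_\lambda$ lies in $B(2R)$ and runs from $x_\lambda$ to $y_\lambda$, because it is uniformly close to $\gamma$. For the same reason, distinct counted trajectories stay distinct. So the counts agree. Finally, the invertibility in Lemma~\ref{lem:ift} restricts to paths in $W^\lambda$, where it is the transversality required in (M2) and (M3).
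\end{proof}

\section{Lin's module in low degrees}\label{sec:low}

\subsection{The differential}
\begin{prop}\label{prop:low}
For $i\le N-2$, we have $\HS_i(Y,\s)\cong H_i(C,\partial)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:drop}, the invariant chains in irreducible critical points of degree less than $N$ form a subcomplex of Lin's invariant complex. The quotient is zero in degrees less than $N$. Since $\jmath$ permutes these points freely, the subcomplex has one copy of the chain complex of a point for each generator of $C$. Map it to $C$ by counting the points of zero-dimensional chains and sending all other chains to zero. This is a chain map, because the zero-dimensional moduli spaces are those counted by $\partial$. Filtering by the degree of the critical point shows that it is a quasi-isomorphism.
\end{proof}

\subsection{The actions of $Q$ and $V$}
In \cite{Pan} these actions are described by cut-down moduli spaces, as for our $\zeta_\#$. Lin's definition uses a punctured cylinder, and we now check that the two agree in our range.

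Let $Z^\circ$ be obtained from $\R\times Y$ by removing a ball and attaching an incoming end $(-\infty,0]\times S^3$. With a round metric and a small perturbation, the only critical manifolds of $S^3$ are the reducible spheres, which we denote by $\fD_j$. The class $Q$ is represented by a great circle $\Delta\subset\fD_{-1}$, and $V$ by $\Delta=\fD_{-2}$. They act by taking fiber products of $\Delta$ with the moduli spaces on $Z^\circ$; see \cite[\S1]{Lin17a} and \cite{Lin17b}.

If $x$ is irreducible and $j<0$, the solutions on $Z^\circ$ with incoming limits $x,\fD_j$ and outgoing limit $\fC$ form a space of dimension
\begin{equation}\label{eq:dimZ}
\gr x-\gr\fC+4(j+1).
\end{equation}
So no reducible on $Y$ appears when $\gr x\le N-2$. Under Proposition~\ref{prop:low}, the action is induced by the map $m_\Delta\colon C_i\to C_{i-r}$ that counts, modulo $\jmath$, the isolated solutions with limit in $\Delta$.

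\begin{prop}\label{prop:module}
In degrees $i\le N-2$, the maps $m_\Delta$ and $\zeta_\#$ are chain homotopic.
\end{prop}

\begin{proof}
We stretch a neck, as in the composition law for cobordisms. We use the compactness and gluing theorems for families of metrics from \cite[\S26]{KM} and \cite[Chapters 3--5]{Lin}. Choose a generic invariant family $Z_T$, $T\in[0,\infty]$, of metrics and perturbations on $\R\times Y$. It starts from the translation-invariant data and ends by splitting into $Z^\circ$ and a ball $B^*$ with a cylindrical end and positive scalar curvature.

All solutions on $B^*$ are reducible, and its Dirac operator is invertible on decaying spinors. Each negative eigenvalue on $S^3$ thus contributes one quaternionic line of growing harmonic spinors. Consequently $M(B^*,\fD_j)$ is empty for $j\ge0$, and
\[
M(B^*,\fD_{-1})=\C P^1,\qquad M(B^*,\fD_{-2})=\C P^3\setminus\C P^1 .
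\]
The limit maps to $\fD_{-1}$ and $\fD_{-2}$ are a diffeomorphism and a linear projection, respectively.

The representation $E$ defines a vector bundle over the blown-up configurations on a compact ball in $B^*$, modulo gauge and $\jmath$. Choose a section $\zeta_B$ as follows. For $E=\tilde\R$, it restricts to a height function on $\C P^1=S^2$. For $E=\HH$, it restricts to a quaternionic linear form on $\HH^2$ with no zero on $\C P^1$. In both cases, its zero set in the relevant moduli space maps diffeomorphically onto $\Delta$.

The sections $\zeta_B$ and $\gamma\mapsto\zeta(\gamma(0))$ belong to isomorphic bundles over irreducible configurations. Indeed, a gauge transformation $e^\xi$ acts on $E$ through the average of $\xi$ over the ball in one case and over $\{0\}\times Y$ in the other, and we can interpolate between the two averages. Choose generic sections $\zeta_T$, depending on the restriction to a compact set, with $\zeta_0=\zeta(\gamma(0))$ and $\zeta_T=\zeta_B$ for large $T$.

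For $\gr x\le N-2$, consider the pairs $(T,\gamma)$ where $\gamma$ is a solution on $Z_T$ from $x$ to $y$ with $\zeta_T(\gamma)=0$. These form a manifold of dimension $\gr x-\gr y-r+1$. No sequence of such pairs can break at a reducible on $Y$. The first such reducible would be boundary-stable, and hence of degree at least $N$. The piece reaching it, on the cylinder, on some $Z_T$ or on $Z^\circ$, would lie in a space of negative dimension.

Let $\Theta$ count the points of the zero-dimensional spaces. The one-dimensional spaces have ends at $T=0$, which contribute $\zeta_\#$, and ends breaking at an irreducible on $Y$, which contribute $\partial\Theta+\Theta\partial$.

The remaining ends lie over $T=\infty$. The limiting solution on $Z^\circ$ is irreducible, so its limit on $S^3$ lies in some $\fD_j$ with $j<0$. If $r=1$, then $j=-1$ by \eqref{eq:dimZ}. If $r=4$, then $j\ge-2$ by \eqref{eq:dimZ}, and the solution on $B^*$ cannot end at $\fD_{-1}$, because $\zeta_B$ has no zero on $\C P^1$. In either case there is no room for further breaking. The limit is a zero of $\zeta_B$ together with a solution on $Z^\circ$ having the same limit in $\Delta$. These transverse pairs are exactly what $m_\Delta$ counts. None of them is boundary-obstructed, so by the gluing theorem each accounts for one end modulo 2. Hence $\zeta_\#+m_\Delta=\partial\Theta+\Theta\partial$.
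\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Choose a perturbation from Proposition~\ref{prop:raise}, the two maps $\zeta$ of \S\ref{sec:lin}, and then a large $\lambda$. For $i\le N-2$ we have
\[
\HS_i(Y,\s)\cong H_i(C,\partial)\cong\widetilde H^G_{i+\nu_\lambda}(I^\lambda)\cong\widetilde H^G_i(\SWF(Y,\s)).
\]
The first isomorphism is Proposition~\ref{prop:low}. The second combines Propositions~\ref{prop:compare} and~\ref{prop:finite}, and the third is Lemma~\ref{lem:conley}. By Propositions~\ref{prop:module} and~\ref{prop:finite}, the composite commutes with $Q$ and $V$.

The two outer modules do not depend on the perturbation, and $N$ can be arbitrarily large. So for every integer $j$, their submodules of elements of degree at most $j$ are isomorphic. These submodules are finite, since $C$ is finitely generated. The sets of graded isomorphisms between them therefore form an inverse system of nonempty finite sets under restriction. Such a system has a nonempty limit, and an element of the limit is the required isomorphism of graded $\cR$-modules. \qed

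\end{document}
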